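\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\Freq}{\mathrm{Freq}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}

\title{Pseudo PML without Polynomial Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Charikar, Shiragur and Sidford estimate a symmetric property of a distribution on $N$ symbols by applying profile maximum likelihood (PML) to the symbols with difficult frequencies and the empirical estimator to the rest. They showed that this \emph{pseudo PML} estimator is sample optimal for entropy and distance to uniformity down to accuracy $N^{-1+\alpha}$, for every constant $\alpha>0$. We give a short, self-contained proof for the same estimator and the same range of parameters. It uses no polynomial approximation and constructs no competing estimator. Two distributions that make the same pseudo profile likely have close Laplace transforms, by McDiarmid's inequality and the three-lines theorem, and each optimal rate then follows from one integral.
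\end{abstract}

\section{Introduction}
In symmetric property estimation we receive independent samples from an unknown distribution $p$ on $N$ symbols, and must approximate a quantity $f(p)$ that ignores the names of the symbols. Acharya, Das, Orlitsky and Suresh~\cite{ADOS17} proved that for several such quantities a single method is sample optimal, provided the accuracy $\eps$ is not too small. The method evaluates $f$ at a distribution under which the observed multiset of frequencies is most likely.

Charikar, Shiragur and Sidford~\cite{CSS19} reached much smaller $\eps$ by maximizing this likelihood only on a set $S$ of difficult symbols. Their main result consists of a general transfer theorem and the sample optimality of the resulting estimator for entropy and distance to uniformity \cite[Theorems 3.8--3.10]{CSS19}.

The transfer theorem is a counting argument, and the difficulty lies in its hypothesis. One must exhibit some other estimator that is both rate optimal and very sharply concentrated. In~\cite{CSS19} this estimator is assembled from best polynomial approximations of $x\log x$ and $|x-1/N|$. Its analysis needs their approximation errors, bounds on their coefficients, a truncation rule, a sensitivity bound and a conditional bias calculation, with two separate regimes for distance to uniformity. Much of this is imported from~\cite{WY16,JHW18,ADOS17,CL11}.

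We remove the other estimator. The counting argument says that the observed pseudo profile is reasonably likely under both $p$ and the maximizer $q$. We compare these two distributions directly, through
\[
\Lambda(s)=\sum_{x\in S}\left(e^{-snp_x}-e^{-snq_x}\right),
\]
where $n$ is the sample size. On the disc $|1-s|\le1$ the sum $\sum_{x\in S}e^{-snp_x}$ can be read off the pseudo profile with small error, so $\Lambda$ is small there. On the right half-plane $|\Lambda|\le 2N$. The three-lines theorem interpolates these two facts and gives, roughly, $|\Lambda(s)|\lesssim Ne^{-2L\re(1/s)}$ with $L$ of order $\log N$. Both properties are integrals of $\Lambda(s)/s^2$, entropy along the real axis and distance to uniformity along a vertical line. For instance, the factor $\log N$ gained in entropy estimation is the identity $\int_0^\infty e^{-2L/t}\,t^{-2}\,dt=1/(2L)$.

In summary:
\begin{itemize}
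\item We prove the three theorems with the algorithm, frequency sets, approximation factors and accuracy ranges of~\cite{CSS19}.
\item One lemma (Lemma~\ref{lem:key}), which mentions no property, replaces all of the approximation theory. It also handles support size.
\item We quote no result about property estimators, even for the easy symbols. Beyond calculus, the main proofs use McDiarmid's inequality, a Chernoff bound and the three-lines theorem.
\end{itemize}

\subsection{Related Work}
\noindent\textbf{Optimal sample complexities.} In the ranges considered here, entropy requires $\Theta(N/(\eps\log N))$ samples~\cite{VV11,JVHW15,WY16} and distance to uniformity requires $\Theta(N/(\eps^2\log N))$ samples~\cite{VV11,JHW18}. For support size see~\cite{WY19}. As in~\cite{CSS19}, ``sample optimal'' means matching these known bounds. They play no part in the proofs.

\smallskip
\noindent\textbf{PML.} The method originates in~\cite{OSVZ04}. The counting argument is due to~\cite{ADOS17}, who also combined it with McDiarmid's inequality, and its version for pseudo profiles is due to~\cite{CSS19}. We claim no new idea in that step. Hao and Orlitsky~\cite{HO19} independently introduced the similar truncated PML. Later work sharpened the analysis of ordinary PML~\cite{HS21} and implemented pseudo PML efficiently~\cite{ACSS20}. For entropy and distance to uniformity, these analyses all rest on auxiliary estimators obtained from polynomial approximation.

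\smallskip
\noindent\textbf{Complex analysis.} The closest work in technique is that of Polyanskiy, Suresh and Wu~\cite{PSW17} and of Polyanskiy and Wu~\cite{PW19}. They control estimation error by a two-point problem, which they solve with the three-lines theorem, for population recovery, distinct elements and unseen species. Jana, Polyanskiy and Wu~\cite{JPW20} obtain logarithmic rates in this way for the profile of a finite population, in one case by integrating the three-lines bound. Transform arguments for Poisson mixtures also appear in~\cite{TP23,Eri26}. The interpolation in Lemma~\ref{lem:key} is the argument of~\cite{PSW17,PW19} with an added weight, and the statistic it uses goes back to Good and Toulmin~\cite{GT56}. To our knowledge, its use for PML and the resulting derivation of the entropy and distance to uniformity rates are new.

\subsection{Organization of the Paper}
Section~\ref{sec:prelims} fixes notation and lists the tools. Section~\ref{sec:results} states the results. Section~\ref{sec:analysis} contains the part of the proof that is common to all properties, and Section~\ref{sec:appl} applies it to entropy and distance to uniformity. Appendix~\ref{sec:support} treats support size and is not needed elsewhere.

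\section{Preliminaries}\label{sec:prelims}
The domain $\cD$ has $N$ elements, $[n]=\{1,\dots,n\}$, $y_+=\max(y,0)$, and logarithms are natural. For $S\subseteq\cD$ we write $\bar S=\cD\setminus S$ and $p(S)=\sum_{x\in S}p_x$. Given a sample of size $n$, let $n_x$ be the number of occurrences of $x$, and let $\hat p_x=n_x/n$. Asymptotic statements are for $N\to\infty$ with the named constants fixed, and are uniform in $p$ and $\eps$.

\begin{defn}[Separable property]
A symmetric property is \emph{separable} if $f(p)=\sum_x g(p_x)$ for some function $g$. We then put $f_S(p)=\sum_{x\in S}g(p_x)$. Entropy $H$ has $g(r)=r\log(1/r)$, and distance to uniformity $U$ has $g(r)=|r-1/N|$.
\end{defn}

We use three classical facts.

\smallskip
\noindent\textbf{McDiarmid's inequality}~\cite{McD89}. If a real function $Z$ of $n$ independent variables changes by at most $c$ when one variable is replaced, then $\bbP(|Z-\E Z|\ge t)\le2\exp(-2t^2/(nc^2))$ for $t>0$.

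\smallskip
\noindent\textbf{Chernoff bound}, in the form of~\cite{Oka59}. If $X$ is binomial with mean $\lambda$, then $\bbP(|\sqrt X-\sqrt\lambda|\ge t)\le2e^{-t^2}$ for $t>0$.

\smallskip
\noindent\textbf{Three-lines theorem}~\cite[Theorem 12.8]{Rud87}. Let $h$ be bounded and continuous on the strip $0\le\re w\le\frac12$ and holomorphic inside it. If $|h|\le A$ on the left edge and $|h|\le B$ on the right edge, then $|h(w)|\le A^{1-\theta}B^{\theta}$, where $\theta=2\re w$.

\section{Main Results}\label{sec:results}
We first recall the estimator of~\cite{CSS19}.

\begin{defn}[Pseudo profile]
The \emph{$S$-pseudo profile} $\phi_S$ of a sample of size $n$ lists the numbers $\phi_S(j)=|\{x\in S: n_x=j\}|$ for $j\in[n]$. Let $\Freq(\phi_S)=\{j\in[n]:\phi_S(j)>0\}$, and let $\bbP(p,\phi)$ be the probability that $n$ samples from $p$ have pseudo profile $\phi$.
\end{defn}

\begin{defn}[Approximate pseudo PML]
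For $0<\beta\le1$, a distribution $q$ on $\cD$ is a \emph{$(\beta,S)$-approximate pseudo PML distribution} for $\phi$ if $\bbP(q,\phi)\ge\beta\max_{q'}\bbP(q',\phi)$.
\end{defn}

\begin{algorithm}[H]
\caption{The pseudo PML estimator, with frequency set $F$, factor $\beta$ and bias correction $b$}\label{alg}
\begin{algorithmic}[1]
\State Draw $2n$ samples. Let $n'_x$ and $n_x$ be the counts of $x$ in the first and second half.
\State Put $S=\{x\in\cD: n'_x\in F\}$. Compute $\phi_S$ and $\hat p$ from the second half.
\State Let $q$ be any $(\beta,S)$-approximate pseudo PML distribution for $\phi_S$.
\State \textbf{return} $f_S(q)+f_{\bar S}(\hat p)+b|\bar S|$.
\end{algorithmic}
\end{algorithm}

Since $0\le\phi_S(j)\le n/j$, the number of pseudo profiles with $\Freq(\phi_S)\subseteq F'$ is at most
\[
M(F')=\prod_{j\in F'\cap[n]}\left(1+\lfloor n/j\rfloor\right)\le(n+1)^{|F'|},
\]
where $|F'|$ counts the nonnegative integers in $F'$. The transfer theorem is as follows.\footnote{The proof in~\cite{CSS19} gives the factor $(n+1)^{|F'|}$, and the statement there prints $n^{|F'|}$. For $n\ge3$ we have $M(F')\le n^{|F'|}$ unless $F'=\{1\}$. In that case the printed statement is trivial: it imposes the hypothesis on $\gamma$ for all distributions, and point masses then force $\gamma\ge1$ or $G=\emptyset$.}

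\begin{thm}\label{thm:main}
Let $G\subseteq\cD$ and let $F,F'$ be sets of frequencies. Suppose that for each $S'\subseteq G$ we have $\bbP(\Freq(\phi_{S'})\not\subseteq F')\le\gamma$ under $p$, and that some function $\hat f$ satisfies $\bbP(|f_{S'}(p')-\hat f(\phi_{S'})|\ge2\eps)\le\delta$ under every distribution $p'$. Then in Algorithm~\ref{alg},
\[
\bbP\big(|f_S(p)-f_S(q)|>4\eps\big)\le M(F')\,\delta/\beta+\gamma+\bbP(S\not\subseteq G).
\]
\end{thm}

The substance is in the next two theorems. In both, $\alpha\in(0,\frac12)$ and $c_1\ge40$ are arbitrary constants, and $C$ is a sufficiently large constant depending only on $\alpha$.

\begin{thm}\label{thm:entr}
Let $N^{-1+2\alpha}\le\eps\le\log N$ and $n=\lceil CN/(\eps\log N)\rceil$. Take $F=[0,c_1\log n]$, $\beta=n^{-\log n}$ and $b=1/(2n)$. Then Algorithm~\ref{alg} estimates $H(p)$ within $\eps$ with probability $1-o(1)$.
\end{thm}

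\begin{thm}\label{thm:dtu}
Let $N^{-1+2\alpha}\le\eps\le2$ and $n=\lceil CN/(\eps^2\log N)\rceil$. Put $a=n/N$ and $W=\sqrt{c_1a\log n}$. Take $F=[a-W,a+W]$, $\beta=n^{-\sqrt{a\log n}}$ and $b=0$. Then Algorithm~\ref{alg} estimates $U(p)$ within $\eps$ with probability at least $9/10-o(1)$.
\end{thm}

Because $\alpha$ is arbitrary, these cover the ranges $\eps>\Omega(\log N/N^{1-\alpha})$ and $\eps>\Omega(1/N^{1-8\alpha})$ of~\cite{CSS19}. The upper limits on $\eps$ are the trivial bounds on $H$ and $U$. The correction $b=1/(2n)$ is the usual one, as in the appendix of~\cite{CSS19}; their Section~5.1 prints $1/n$.

\section{Analysis of the General Framework}\label{sec:analysis}
The whole analysis concerns the following relation between two fixed distributions.

\begin{defn}
Distributions $p$ and $q$ are \emph{$(S,\delta)$-compatible} if some $S$-pseudo profile $\phi$ has $\bbP(p,\phi)>\delta$ and $\bbP(q,\phi)>\delta$.
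\end{defn}

Such a $\phi$ lies in every set of pseudo profiles that has probability at least $1-\delta$ under $p$, and likewise under $q$. This is the only way in which compatibility is used.

\begin{lemma}\label{lem:count}
Condition on the first half of the sample in Algorithm~\ref{alg}. Then $p$ and $q$ are $(S,\delta)$-compatible, except with probability at most $M(F')\,\delta/\beta+\bbP(\Freq(\phi_S)\not\subseteq F')$.
\end{lemma}
\begin{proof}
The pseudo profiles with $\Freq(\phi)\subseteq F'$ and $\bbP(p,\phi)\le\delta/\beta$ have total probability at most $M(F')\delta/\beta$. If the observed $\phi$ has $\bbP(p,\phi)>\delta/\beta\ge\delta$, then also $\bbP(q,\phi)\ge\beta\,\bbP(p,\phi)>\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $S\subseteq G$ and that $\phi$ witnesses compatibility. Then $\hat f(\phi)$ is within $2\eps$ of both $f_S(p)$ and $f_S(q)$. Apply Lemma~\ref{lem:count} and average over the first half.
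\end{proof}

We now show what compatibility implies when no $\hat f$ is given. For $0<\delta<1$ put
\[
\Lambda(s)=\sum_{x\in S}\left(e^{-snp_x}-e^{-snq_x}\right),\qquad \kappa=6\sqrt{n\log(2/\delta)}.
\]
The function $\Lambda$ is entire, and $|\Lambda(s)|\le2N$ when $\re s\ge0$.

\begin{lemma}\label{lem:key}
Let $p$ and $q$ be $(S,\delta)$-compatible.
\begin{enumerate}
\item[(a)] If $|1-s|\le1$, then $|\Lambda(s)|\le\kappa|s|$. In particular $|p(S)-q(S)|\le\kappa/n$.
\item[(b)] If $L>0$, $\re s>0$ and $\kappa|s|\le Ne^{-L}$, then $|\Lambda(s)|\le\kappa|s|+4Ne^{-2L\re(1/s)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Fix $s\ne0$, and choose $\omega$ with $|\omega|=1$ and $\omega\Lambda(s)=|\Lambda(s)|$. With the convention $0^0=1$, let
\[
Z=\re\Big(\omega\sum_{x\in S}(1-s)^{n_x}\Big),\qquad z_p=\re\Big(\omega\sum_{x\in S}e^{-snp_x}\Big).
\]
For fixed $S$, the statistic $Z$ is a function of $\phi_S$. Adding or deleting one sample changes it by at most $|s|$, because $|(1-s)^{j+1}-(1-s)^j|\le|s|$.

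If the sample size were $K\sim\mathrm{Poisson}(n)$, each $n_x$ would be Poisson and $Z$ would have mean $z_p$. Taking both samples as prefixes of one sequence gives $|\E Z-z_p|\le|s|\,\E|K-n|\le|s|\sqrt n$. So by McDiarmid's inequality with $c=2|s|$, with probability at least $1-\delta$ under $p$,
\[
|Z-z_p|\le|s|\sqrt n+|s|\sqrt{2n\log(2/\delta)}\le\kappa|s|/2.
\]
The same holds for $q$. The common pseudo profile satisfies both inequalities, so $|\Lambda(s)|=z_p-z_q\le\kappa|s|$. Dividing by $s$ and letting $s\downarrow0$ gives the second claim.

(b) For $s\neq 0$, the condition $|1-s|\le1$ is the same as $\re(1/s)\ge\frac12$. By (a) we may therefore assume that $1/s$ lies in the strip $0\le\re w\le\frac12$. Put $R=1/|s|$ and
\[
h(w)=\frac{w}{w+R}\,\Lambda(1/w),\qquad h(0)=0.
\]
On the strip $|w+R|\ge\max(|w|,R)$ and $|\Lambda(1/w)|\le2N$. Hence $h$ is continuous there and $|h|\le2N$. On the right edge, (a) gives $|h|\le\kappa/R\le Ne^{-L}$. The three-lines theorem yields $|h(1/s)|\le2Ne^{-2L\re(1/s)}$. Finally, $|\Lambda(s)|=|1+Rs|\,|h(1/s)|\le2|h(1/s)|$.
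\end{proof}

\section{Applications of the General Framework}\label{sec:appl}
For each property we first bound $|f_S(p)-f_S(q)|$ for compatible distributions, using
\[
L=\tfrac{\alpha}{4}\log N,\qquad\text{so that}\qquad Ne^{-L}=N^{1-\alpha/4}.
\]
We then split the error of the algorithm into three parts: the error on $S$, the bias on $\bar S$ and the fluctuation on $\bar S$. Each will be at most $\eps/3$.

In both theorems $N/\log^2N\le n\le N^3$ for large $N$, so $\frac12\log N\le\log n\le3\log N$. Put $\rho=\sqrt{2\log n}$. By the Chernoff bound, with probability at least $1-4N/n^2=1-o(1)$,
\begin{equation}\label{eq:good}
|\sqrt{n'_x}-\sqrt{np_x}|\le\rho\quad\text{and}\quad|\sqrt{n_x}-\sqrt{np_x}|\le\rho\qquad\text{for all }x\in\cD.
\end{equation}
Suppose that \eqref{eq:good} forces $\Freq(\phi_S)\subseteq F'$. Averaging Lemma~\ref{lem:count} over the first half then shows that, with probability $1-o(1)$, $p$ and $q$ are $(S,\delta)$-compatible for
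\begin{equation}\label{eq:delta}
\delta=\frac{\beta}{nM(F')},\qquad\text{which has}\qquad\log(2/\delta)=O\big(\log(1/\beta)+(|F'|+1)\log n\big).
\end{equation}

\subsection{Entropy estimation}
\begin{lemma}\label{lem:entr}
If $p$ and $q$ are $(S,\delta)$-compatible and $n\log(2/\delta)\le N^{2-\alpha}$, then for large $N$,
\[
|H_S(p)-H_S(q)|\le\frac{17N}{\alpha n\log N}.
\]
\end{lemma}
\begin{proof}
For $r\in[0,1]$ let $k_r(t)=1-e^{-ntr}-r(1-e^{-nt})$. Then $k_r(0)=0$ and $k_r'(t)=nr(e^{-ntr}-e^{-nt})\in[0,rn^2t]$, so $0\le k_r(t)\le rn^2t^2/2$. Integration by parts and Frullani's integral give
\[
\int_0^\infty\frac{k_r(t)}{t^2}\,dt=nr\int_0^\infty\frac{e^{-ntr}-e^{-nt}}{t}\,dt=nr\log(1/r),
\]
the case $r=0$ being trivial. Sum this over $x\in S$. The range $t<n^{-2}$ contributes a number in $[0,\frac12]$ to each of $nH_S(p)$ and $nH_S(q)$. Using $|p(S)-q(S)|\le\kappa/n$ on the remaining range,
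\[
n|H_S(p)-H_S(q)|\le\frac12+\frac\kappa n\int_{n^{-2}}^\infty\frac{\min(1,nt)}{t^2}\,dt+\int_{n^{-2}}^\infty\frac{|\Lambda(t)|}{t^2}\,dt.
\]
The middle term equals $\kappa(1+\log n)$. Since $\kappa\le6N^{1-\alpha/2}$, Lemma~\ref{lem:key}(b) applies to all $0<t\le L$. For $t>L$ we use $|\Lambda|\le2N$. The last term is therefore at most
\[
\kappa\log(n^2L)+4N\int_0^\infty\frac{e^{-2L/t}}{t^2}\,dt+\frac{2N}{L}=\kappa\log(n^2L)+\frac{4N}L.
\]
The total is at most $16N/(\alpha\log N)+O(N^{1-\alpha/2}\log N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entr}]
\emph{Error on $S$.} Under \eqref{eq:good}, each $x\in S$ has $\sqrt{n_x}\le\sqrt{c_1\log n}+2\rho$. So we may take $F'=[0,8c_1\log n]$, and \eqref{eq:delta} gives $\log(2/\delta)=O(\log^2N)$. As $n=O(N^{2-2\alpha})$, Lemma~\ref{lem:entr} applies. The error is at most $17\eps/(\alpha C)\le\eps/3$ with probability $1-o(1)$.

\emph{Bias on $\bar S$.} Condition on a first half that satisfies its part of \eqref{eq:good}. Each $x\notin S$ then has $\lambda:=np_x\ge\log n$. Put $u=\hat p_x/p_x-1$. The binomial moments give $\E u=0$, $\E u^2=(1-p_x)/\lambda$, $|\E u^3|\le\lambda^{-2}$ and $\E u^4\le4\lambda^{-2}$. Moreover
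\[
(1+u)\log(1+u)=u+u^2/2-u^3/6+O(u^4)\qquad\text{uniformly for }u\ge-1,
\]
since the remainder divided by $u^4$ is continuous on $[-1,\infty)$ and vanishes at infinity. Hence, for $g(r)=r\log(1/r)$,
\[
g(p_x)-\E g(\hat p_x)=p_x\,\E\big[(1+u)\log(1+u)\big]=\frac{1-p_x}{2n}+O\Big(\frac1{n\log n}\Big).
\]
Summing over $\bar S$, the bias of $H_{\bar S}(\hat p)+|\bar S|/(2n)$ is $O(N/(n\log N))$ with an absolute constant. This is at most $\eps/3$ for large $C$.

\emph{Fluctuation on $\bar S$.} By concavity, the increments of $g$ along the grid $\{j/n\}$ lie in $[-1/n,(\log n)/n]$. Replacing one sample thus changes $H_{\bar S}(\hat p)$ by at most $2(\log n)/n$. By McDiarmid's inequality, a deviation of $\eps/3$ from the conditional mean has probability at most $2\exp(-n\eps^2/(18\log^2n))$. This is $o(1)$ because $n\eps^2\ge N^{2\alpha}/\log N$.
\end{proof}

\subsection{Distance to uniformity estimation}
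\begin{lemma}\label{lem:dtu}
If $p$ and $q$ are $(S,\delta)$-compatible, $\log(2/\delta)\le N^{1-\alpha}$ and $n\le N^3$, then for large $N$,
\[
|U_S(p)-U_S(q)|\le15\sqrt{\frac{N}{\alpha n\log N}}.
\]
\end{lemma}
\begin{proof}
Let $a=n/N$ and $s=1/a+i\tau$ with $\tau$ real. Fourier inversion for the function $y_+e^{-y/a}$ gives $y_+=\frac1{2\pi}\int_{\mathbb R}e^{sy}s^{-2}\,d\tau$. Since $|\lambda-a|=\lambda-a+2(a-\lambda)_+$, it follows that
\[
n\big(U_S(p)-U_S(q)\big)=n\big(p(S)-q(S)\big)+\frac1\pi\int_{\mathbb R}e^{as}\,\frac{\Lambda(s)}{s^2}\,d\tau,\qquad\text{with }|e^{as}|=e.
\]
Put $T=\sqrt{L/a}$. Then $\kappa T\le6N^{1-\alpha/2}\sqrt L$, so Lemma~\ref{lem:key}(b) applies whenever $|s|\le T$. Here $L\re(1/s)=T^2/|s|^2$, and $e^{-y}\le1/y$ for $y>0$. Therefore
\[
\frac{|\Lambda(s)|}{|s|^2}\le\frac\kappa{|s|}+\frac{2N}{T^2}\quad\text{if }|s|\le T,\qquad\qquad
\frac{|\Lambda(s)|}{|s|^2}\le\frac{2N}{\max(T,|\tau|)^2}\quad\text{if }|s|>T,
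\]
where the second bound uses only $|\Lambda|\le2N$. Integrating,
\[
\int_{\mathbb R}\frac{|\Lambda(s)|}{|s|^2}\,d\tau\le\int_{-T}^T\frac{\kappa\,d\tau}{|s|}+\int_{\mathbb R}\frac{2N\,d\tau}{\max(T,|\tau|)^2}\le2\kappa\log(1+2aT)+\frac{8N}T.
\]
As $8e/\pi<7$, we obtain $|U_S(p)-U_S(q)|\le7N/(nT)+O(\kappa\log N/n)$. The first term equals $14\sqrt{N/(\alpha n\log N)}$. The second is $O(\sqrt{N^{1-\alpha}/n}\,\log N)$, which is of lower order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dtu}]
The choice of $n$ gives $\sqrt{20C}/\eps\le W=O(1/\eps)$.

\emph{Error on $S$.} Under \eqref{eq:good}, each $x\in S$ has $|n_x-n'_x|\le2\rho(2\sqrt{a+W}+2\rho)=O(W+\log n)$. So we may take for $F'$ an interval of length $O(W+\log n)$ around $a$. Then \eqref{eq:delta} gives $\log(2/\delta)=O(N^{1-2\alpha}\log N)$, and Lemma~\ref{lem:dtu} applies. The error is at most $15\eps/\sqrt{\alpha C}\le\eps/3$ with probability $1-o(1)$.

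\emph{Bias on $\bar S$.} Write $\lambda=np_x$, $d_x=|\lambda-a|$ and $m_x=\E|n_x-a|\ge d_x$. We claim that $m_x^2-d_x^2\le16a$. If $\lambda\le2a$, then $m_x^2-d_x^2\le\operatorname{Var}(n_x)\le2a$. If $\lambda>2a$, then $d_x=\E(n_x-a)>\lambda/2$, and Chebyshev's inequality gives
\[
m_x-d_x=2\,\E(a-n_x)_+\le2a\,\bbP(n_x\le a)\le8a/\lambda.
\]
Multiplying by $m_x+d_x=2\,\E(n_x-a)_+\le2\lambda$ proves the claim.

Given the first half, the bias of $U_{\bar S}(\hat p)$ is $B=\frac1n\sum_{x\notin S}(m_x-d_x)\ge0$. By Markov's inequality, $\bbP(x\notin S)=\bbP(|n'_x-a|>W)\le m_x/W$. Hence
\[
\E B\le\sum_x\frac{m_x(m_x-d_x)}{nW}\le\sum_x\frac{m_x^2-d_x^2}{nW}\le\frac{16}W.
\]
So $\bbP(B>\eps/3)\le48/\sqrt{20C}\le1/10$ for large $C$.

\emph{Fluctuation on $\bar S$.} Replacing one sample changes $U_{\bar S}(\hat p)$ by at most $2/n$. By McDiarmid's inequality, a deviation of $\eps/3$ from the conditional mean has probability at most $2\exp(-n\eps^2/18)=o(1)$.
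\end{proof}

\appendix
\section{Support Estimation}\label{sec:support}
There is a separate result in \cite[Theorems 3.1 and 3.2]{CSS19} on ordinary PML, the case $S=\cD$, over the class $\Delta_k$ of distributions whose nonzero probabilities are at least $1/k$. For very small $\eps$ we repeat their direct argument. For larger $\eps$ they cite~\cite{ADOS17}, and we use Lemma~\ref{lem:key} instead.

\begin{thm}
Fix $\alpha\in(0,\frac12)$ and let $C$ be large in terms of $\alpha$. Let $p\in\Delta_k$, $0<\eps\le\frac12$ and
\[
n=\left\lceil\min\{Ck\log^2(1/\eps)/\log k,\ 2k\log k\}\right\rceil.
\]
Let $q\in\Delta_k$ maximize the probability of the observed profile over $\Delta_k$, up to the factor $\beta=\exp(-\eps^2n^{1-\alpha})$. Then $\big||\supp p|-|\supp q|\big|\le\eps k$ with probability $1-o(1)$ as $k\to\infty$.
\end{thm}
\begin{proof}
Suppose first that $n\ge2k\log k$. The number $r$ of distinct symbols seen equals $|\supp p|$, except with probability at most $ke^{-n/k}\le1/k$. Let $P^*>0$ be the maximum likelihood of the observed profile $\phi$, and write $|\supp q|=r+m$, where necessarily $m\ge0$. Summing over the $r$-element subsets $A$ of $\supp q$, and noting that $q(\cdot\mid A)\in\Delta_k$,
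\[
\beta P^*\le\bbP(q,\phi)=\sum_Aq(A)^n\,\bbP\big(q(\cdot\mid A),\phi\big)\le k^m(1-m/k)^nP^*\le e^{-nm/(2k)}P^*.
\]
Hence $m\le2\eps^2k\le\eps k$.

Otherwise $n<2k\log k$, which implies $1/k\le\eps^{\sqrt{C/2}}$. After relabeling, $p$ and $q$ lie on a common domain of size $N=k$. Profiles are partitions of $n$, so there are at most $e^{3\sqrt n}$ of them \cite[Theorem 14.5]{Apo76}. By the proof of Lemma~\ref{lem:count}, $p$ and $q$ are $(\cD,\delta)$-compatible with $\delta=\beta e^{-4\sqrt n}$, except with probability $e^{-\sqrt n}$. Thus $\kappa=O(n^{1-\alpha/2})$.

Put $L=\frac\alpha4\log k$ and $t=\sqrt{2Lk/n}=O(\log k)$, so that $\kappa t\le k^{1-\alpha/4}=ke^{-L}$ for large $k$. The sum $\sum_x(1-e^{-tnp_x})$ falls short of $|\supp p|$ by at most $ke^{-tn/k}$, and likewise for $q$. Lemma~\ref{lem:key}(b) gives
\[
\frac{\big||\supp p|-|\supp q|\big|}{k}\le k^{-\alpha/4}+4e^{-2L/t}+e^{-tn/k}\le\eps^{\frac\alpha4\sqrt{C/2}}+5\eps^{\sqrt{\alpha C/2}},
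\]
which is at most $\eps$ for large $C$.
\end{proof}

\end{document}
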